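# Random submatrices with non-uniformly selected supports: an elementary proof of the tail bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the tail bound of Ruetz and Schnass for the operator norm of a random submatrix with non-uniformly distributed support. It uses no decoupling, no matrix concentration inequality and no monotone comparison of sampling models. Instead, one choice of basis reduces the problem to a tridiagonal matrix of scalars. The proof also lowers the prefactor from $216K$ to $2S$, where $K$ is the size of the matrix and $S$ the size of the support.

**Keywords:** random submatrices, rejective sampling, moment method, sparse approximation

## 1 Introduction

**Motivation:** Suppose a signal is a linear combination of $S$ columns of a dictionary $\Phi\in\mathbb R^{d\times K}$, indexed by a support $I$. Guarantees for recovering $I$ typically require these columns to be nearly orthonormal. Equivalently, the submatrix $H_{I,I}$ of the hollow Gram matrix $H=\Phi^*\Phi-\mathbb I$ should have small norm. The main theorem of Ruetz and Schnass [11] bounds the probability that this fails when some columns are selected more often than others. The aim of this note is to prove their theorem from first principles.

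**Prior work:** Uniformly distributed supports were treated by Tropp [13, 14] and by Chrétien and Darses [6]. The proof in [11] extends that of [6] and has three stages.

1. It passes to independent selectors, using a combinatorial monotonicity lemma and the median theorem of Jogdeo and Samuels [9].
2. It decouples rows from columns, using the Hahn–Banach theorem and a fourth moment bound for Rademacher chaos.
3. It combines three Chernoff bounds, two of them for matrices [15].

Later proofs also combine decoupling with repeated matrix concentration. Adamczak and Kavvadias [2] cover all strongly Rayleigh supports, with unspecified constants, by developing both tools for dependent selectors. Schnass [12] treats supports conditioned to be incoherent, using decoupling and the matrix Freedman inequality.

Our method comes from a different line of work, in which a random variable is regarded as a multiplication operator and written in a basis of orthogonal polynomials, see for instance Accardi and Bożejko [1]. This idea has recently been used to bound norms of random matrices by Basu, Kothari and Midha [4], by Bandeira, Kunisky, Nizić-Nikolac, Pesenti and Wang [3], and by Heidary [8]. In particular, [8] bounds the trace moments of the hollow Gram error of a sparse embedding by estimating, level by level, the parts of the operator that raise, preserve and lower the degree. We borrow this strategy.

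**Contribution:** We let $H_{I,I}$ act on random vectors *supported on $I$*. In a natural basis of this space the operator falls apart into weighted submatrices of $H$, whose norms can be read off from the quantities in the theorem. For independent selectors this gives three times the required exponent. The surplus allows us to handle supports of fixed size by simply dividing by $\mathbb P(|I|=S)$. None of the three stages above is needed, and the proof relies on none of the cited results.

**Organisation:** Section 2 fixes the notation and the sampling models. Section 3 presents the theorem and the two estimates behind it. Section 4 draws a consequence for dictionaries and Section 5 discusses the scope of the argument. The proof is completed in Appendix A.

## 2 Notation and setting

We keep the notation of [11]. For a matrix $X$ we write $X^*$ for the transpose and $\|X\|$ for the operator norm. The largest Euclidean norm of a row is $\|X\|_{\infty,2}$, that of a column is $\|X\|_{2,1}$, and the largest absolute entry is $\|X\|_{\infty,1}$. For $I\subseteq\mathbb K:=\{1,\dots,K\}$, the matrix $X_{I,I}$ consists of the rows and columns in $I$. An empty matrix has norm and trace zero. The standard basis of $\mathbb R^K$ is $e_1,\dots,e_K$.

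Fix $p_1,\dots,p_K\in[0,1]$ and set
$$q_i:=1-p_i,\qquad S:=\sum_i p_i,\qquad W:=\operatorname{diag}(\sqrt{p_1},\dots,\sqrt{p_K}).$$

**Definition 1 (Poisson sampling).** Under $\mathbb P$, the support is $I=\{i:\delta_i=1\}$, where the $\delta_i\in\{0,1\}$ are independent and $\mathbb E\delta_i=p_i$.

**Definition 2 (Rejective sampling).** If $S$ is a positive integer, the rejective model is the measure $\mathbb P_S:=\mathbb P(\,\cdot\mid |I|=S)$.

Expectations always refer to $\mathbb P$. We write $R:=\operatorname{diag}(\delta_1,\dots,\delta_K)$.

## 3 Main results

We first state the theorem. It follows from a tail bound for the Poisson model and a bound on the cost of conditioning, which we state afterwards.

### 3.1 Operator norm of random submatrices

With $216K$ in place of $2S$, the following is the main theorem of [11]. Since $S\le K$, it contains the original statement. A fraction with denominator zero is read as $+\infty$, and we omit the trivial case $r=0$.

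**Theorem 3.** *Let $H\in\mathbb R^{K\times K}$ have zero diagonal and let $I$ follow the rejective model. For every $r>0$ with $r\ge 2e^2\|WHW\|$,*
$$
\mathbb P_S\big(\|H_{I,I}\|\ge r\big)\le 2S\exp\left(-\min\left\{\frac{r^2}{4e^2\|HW\|_{\infty,2}^2},\ \frac{r^2}{4e^2\|WH\|_{2,1}^2},\ \frac{r}{2\|H\|_{\infty,1}}\right\}\right).
$$

**Proof (Outline).** Call the minimum $\alpha$. Proposition 4 bounds the probability in the Poisson model by $2Se^{-3\alpha}$. By Lemma 5, conditioning costs at most a factor $2S+1$, so the probability in the rejective model is at most $(2Se^{-\alpha})^3$. A probability never exceeds its cube root. Appendix A gives the details. ∎

### 3.2 A tail bound for the Poisson model

From now on $\beta,\sigma,\mu$ are any positive numbers with
$$
\|WHW\|\le\beta,\qquad \max\{\|HW\|_{\infty,2},\|WH\|_{2,1}\}\le\sigma,\qquad \|H\|_{\infty,1}\le\mu, \tag{1}
$$
and we set
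$$
\psi(\theta):=\beta\theta+\frac{\sigma^2}{\mu^2}\big(e^{\mu\theta}-1-\mu\theta\big).
$$
The next estimate, proved in the appendix, has the form of Bennett's inequality for a scalar sum with mean $\beta$, variance $\sigma^2$ and terms bounded by $\mu$. Here $S$ need not be an integer.

**Proposition 4.** *Let $H\in\mathbb R^{K\times K}$ have zero diagonal and satisfy (1). For all $r,\theta>0$,*
$$\mathbb P\big(\|H_{I,I}\|\ge r\big)\le 2S\,e^{\psi(\theta)-\theta r}.$$

### 3.3 Conditioning on the size of the support

A crude lower bound on $\mathbb P(|I|=S)$ is enough for us. It comes from the classical computation behind de Moivre's formula for the mean absolute deviation, whose history is told in [7].

**Lemma 5.** *If $S$ is an integer, then $\mathbb P(|I|=S)\ge 1/(2S+1)$.*

**Proof.** The variable $X:=|I|-S=\sum_i(\delta_i-p_i)$ is centred and integer valued, so
$$1-\mathbb P(X=0)\le\mathbb E|X|=2\,\mathbb E\big[X\mathbf 1_{X\ge0}\big].$$
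Since $\delta_i$ is independent of $|I\setminus\{i\}|$,
$$\mathbb E\big[(\delta_i-p_i)\mathbf 1_{X\ge0}\big]=p_iq_i\,\mathbb P\big(|I\setminus\{i\}|=S-1\big)\le\mathbb P\big(i\in I,\ |I|=S\big).$$
Summing over $i$ gives $\mathbb E[X\mathbf 1_{X\ge0}]\le S\,\mathbb P(X=0)$. Hence $1\le(2S+1)\,\mathbb P(X=0)$. ∎

## 4 Application to hollow Gram matrices

The same two estimates remove the factor $2e^2$ in front of $\|WHW\|$. This is not needed for Theorem 3.

**Corollary 6.** *Let $H$ have zero diagonal and satisfy (1), and let $I$ follow the rejective model. For all $t>0$,*
$$\mathbb P_S\big(\|H_{I,I}\|\ge\beta+t\big)\le 6S^2\exp\left(-\frac{t^2}{2\sigma^2+2\mu t/3}\right).$$

**Proof.** Take $\theta=t/(\sigma^2+\mu t/3)$. The inequality $e^x-1-x\le x^2/(2-2x/3)$ for $0\le x<3$ gives $\psi(\theta)\le\beta\theta+\theta t/2$. Now apply Proposition 4 and Lemma 5, and use $2S(2S+1)\le6S^2$. ∎

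In particular, let $\Phi$ have unit norm columns and let $H=\Phi^*\Phi-\mathbb I$. For $0<\varepsilon<1$ and $L=\log(6S^2/\varepsilon)$, with probability at least $1-\varepsilon$ under $\mathbb P_S$,
$$\|\Phi_I^*\Phi_I-\mathbb I\|\le\|WHW\|+\sqrt{2L}\,\|HW\|_{\infty,2}+\tfrac23L\,\|H\|_{\infty,1}.$$

## 5 Discussion

The proof explains why these four norms of $H$ appear in Theorem 3. Each controls one of the four kinds of piece in Lemma 7 below. Symmetric and non-symmetric matrices are handled by the same computation.

The argument uses a product basis, and it reaches the rejective model because the event $|I|=S$ is not too unlikely. It does not recover the comparison in [11] for arbitrary monotone events, nor the extensions to other sampling models in [2, 12].

## Appendix A. Proof of Theorem 3

We begin with Proposition 4, for which we may assume $0<p_i<1$ for all $i$. Indeed, the probability there is a polynomial in $p$ and the norms in (1) are continuous in $p$. The general case therefore follows by perturbing $p$, slightly enlarging $\beta$ and $\sigma$, and passing to the limit.

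Let $V$ be the space of random vectors $f=f(I)\in\mathbb R^K$ that vanish outside $I$, with inner product $\langle g,f\rangle:=\mathbb E[g^*f]$. Its dimension is $\sum_{I\subseteq\mathbb K}|I|=K2^{K-1}$. Multiplication by $H_{I,I}$ is a linear map $M$ on $V$, with
$$Mf=RHf,\qquad M^*f=RH^*f.$$

For $A\subseteq\mathbb K$ let
$$\chi_A:=\prod_{l\in A}\frac{\delta_l-p_l}{\sqrt{p_lq_l}}.$$
These are the biased Fourier characters [10, Section 8.4], which are orthonormal by independence. Hence the $K2^{K-1}$ random vectors
$$b_{i,A}:=\frac{\delta_i}{\sqrt{p_i}}\,\chi_A\,e_i,\qquad i\in\mathbb K,\quad A\subseteq\mathbb K\setminus\{i\},$$
form an orthonormal basis of $V$. We identify $M$ with its matrix in this basis. Let $M_{m,n}$ be the block formed by the rows $(i,A)$ with $|A|=m$ and the columns $(j,B)$ with $|B|=n$.

We compare these blocks with the entries of the symmetric tridiagonal matrix $T=(T_{m,n})_{m,n\ge0}$ given by
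$$T_{n,n}=\beta+\mu n,\qquad T_{n,n-1}=T_{n-1,n}=\sigma\sqrt n.$$

**Lemma 7.** *For all $m,n$ we have $\|M_{m,n}\|\le T_{m,n}$.*

**Proof.** The entry $\langle b_{i,A},Mb_{j,B}\rangle$ vanishes for $i=j$, because $H_{ii}=0$. For $i\ne j$, independence gives
$$
\langle b_{i,A},Mb_{j,B}\rangle
=H_{ij}\cdot\frac{\mathbb E[\delta_i\chi_{B\cap\{i\}}]}{\sqrt{p_i}}\cdot\frac{\mathbb E[\delta_j\chi_{A\cap\{j\}}]}{\sqrt{p_j}}\cdot\mathbb E\big[\chi_{A\setminus\{j\}}\chi_{B\setminus\{i\}}\big].
$$
The last factor is $1$ if $A\setminus\{j\}=B\setminus\{i\}$ and $0$ otherwise. With $D:=A\cup B$, this condition says that $A=D\setminus\{i\}$ and $B=D\setminus\{j\}$. The first fraction equals $\sqrt{p_i}$ if $i\notin D$ and $\sqrt{q_i}$ if $i\in D$, and likewise for the second.

So $M$ is a sum over $D\subseteq\mathbb K$ of the following four pieces, where $s=|D|$ and empty pieces are ignored.

| Kind | Indices | Row | Column | Entry | Norm at most |
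|---|---|---|---|---|---|
| 1 | $i\notin D,\ j\notin D$ | $(i,D)$ | $(j,D)$ | $\sqrt{p_i}\,H_{ij}\sqrt{p_j}$ | $\beta$ |
| 2 | $i\notin D,\ j\in D$ | $(i,D)$ | $(j,D\setminus\{j\})$ | $\sqrt{p_i}\,H_{ij}\sqrt{q_j}$ | $\sigma\sqrt s$ |
| 3 | $i\in D,\ j\notin D$ | $(i,D\setminus\{i\})$ | $(j,D)$ | $\sqrt{q_i}\,H_{ij}\sqrt{p_j}$ | $\sigma\sqrt s$ |
| 4 | $i\in D,\ j\in D$ | $(i,D\setminus\{i\})$ | $(j,D\setminus\{j\})$ | $\sqrt{q_i}\,H_{ij}\sqrt{q_j}$ | $\mu(s-1)$ |

To check the last column, note that the first piece is a submatrix of $WHW$. The second has $s$ columns and the third has $s$ rows, each of Euclidean norm at most $\sigma$. The fourth is an $s\times s$ matrix with zero diagonal, so all its absolute row and column sums are at most $\mu(s-1)$.

Within one kind, the row index determines $D$, and so does the column index. Pieces of the same kind therefore occupy disjoint rows and disjoint columns, and the norm of a sum of such pieces is the largest of their norms.

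The block $M_{n,n}$ consists of kind 1 with $s=n$ and kind 4 with $s=n+1$, so its norm is at most $\beta+\mu n$. The blocks $M_{n,n-1}$ and $M_{n-1,n}$ consist of kinds 2 and 3 respectively, with $s=n$, so their norms are at most $\sigma\sqrt n$. All other blocks vanish. ∎

Up to shift and scale, $T$ is the Jacobi matrix of the Charlier polynomials, which are orthogonal for the Poisson distribution [5]. The next identity is therefore classical, but it is quickly verified directly.

**Lemma 8.** *For all $\theta\in\mathbb R$ we have $\sum_{k\ge0}\frac{\theta^k}{k!}(T^k)_{0,0}=e^{\psi(\theta)}$.*

**Proof.** Let $a(\theta):=\sigma(e^{\mu\theta}-1)/\mu$, so that $a'=\sigma+\mu a$ and $\psi'=\beta+\sigma a$. The functions $v_n:=e^\psi a^n/\sqrt{n!}$ for $n\ge0$, with $v_{-1}:=0$, satisfy
$$v_n'=\sigma\sqrt n\,v_{n-1}+(\beta+\mu n)\,v_n+\sigma\sqrt{n+1}\,v_{n+1}.$$
Thus $v'=Tv$ and $v(0)=(1,0,0,\dots)$. Each row of $T$ has finitely many non-zero entries, so repeated differentiation gives $v_0^{(k)}(0)=(T^k)_{0,0}$. The claim is the Taylor expansion of the entire function $v_0=e^\psi$. ∎

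**Proof (Proposition 4).** Let $k\ge0$. Since $\delta_ie_i=\sqrt{p_i}\,b_{i,\emptyset}$,
$$
\mathbb E\operatorname{tr}\big[(H_{I,I}^*H_{I,I})^k\big]
=\sum_ip_i\big\langle b_{i,\emptyset},(M^*M)^kb_{i,\emptyset}\big\rangle
\le S\,\big\|\big((M^*M)^k\big)_{0,0}\big\|
\le S\,(T^{2k})_{0,0}.
$$
For the last step, multiply out in blocks and apply Lemma 7 to each factor. The lemma also bounds the blocks of $M^*$, because $T$ is symmetric.

The trace is non-negative, and it is at least $r^{2k}$ whenever $\|H_{I,I}\|\ge r$. This includes $k=0$, since $I$ is non-empty on that event. Hence
$$r^{2k}\,\mathbb P\big(\|H_{I,I}\|\ge r\big)\le S\,(T^{2k})_{0,0}.$$
Multiply by $\theta^{2k}/(2k)!$ and sum over $k$. As the entries of $T$ are non-negative, we may add the odd powers on the right, and Lemma 8 yields
$$\cosh(\theta r)\,\mathbb P\big(\|H_{I,I}\|\ge r\big)\le S\,e^{\psi(\theta)}.$$
The proposition follows from $\cosh x\ge e^x/2$. ∎

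**Proof (Theorem 3).** We may assume $H\neq0$, so that the minimum $\alpha$ in the theorem is positive and finite. By the assumption on $r$ and the definition of $\alpha$, condition (1) holds with
$$\beta=\frac r{2e^2},\qquad\sigma^2=\frac{r^2}{4e^2\alpha},\qquad\mu=\frac r{2\alpha}.$$
Choose $\theta=2/\mu$. Then $\theta r=4\alpha$ and
$$\psi(\theta)=\frac{2\alpha}{e^2}+\frac\alpha{e^2}(e^2-3)\le\alpha.$$
Proposition 4, Lemma 5 and $S\ge1$ now give
$$
\mathbb P_S\big(\|H_{I,I}\|\ge r\big)\le\frac{\mathbb P(\|H_{I,I}\|\ge r)}{\mathbb P(|I|=S)}\le 2S(2S+1)\,e^{-3\alpha}\le\big(2Se^{-\alpha}\big)^3.
$$
The left hand side lies in $[0,1]$, so it is at most its own cube root, and therefore at most $2Se^{-\alpha}$. ∎

## References

[1] L. Accardi and M. Bożejko, *Interacting Fock spaces and Gaussianization of probability measures*, Infinite Dimensional Analysis, Quantum Probability and Related Topics, 1 (1998), pp. 663–670.

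[2] R. Adamczak and I. Kavvadias, *Matrix concentration inequalities for dependent binary random variables*, arXiv:2504.08138, 2025.

[3] A. S. Bandeira, D. Kunisky, P. Nizić-Nikolac, L. Pesenti and R. Wang, *Matrix concentration and equivalent operators on Fock spaces*, arXiv:2610.01982, 2026.

[4] A. Basu, P. K. Kothari and S. Midha, *Sharp bounds on ground state energy of the SYK model*, arXiv:2607.27185, 2026.

[5] T. S. Chihara, *An Introduction to Orthogonal Polynomials*, Gordon and Breach, 1978.

[6] S. Chrétien and S. Darses, *Invertibility of random submatrices via tail-decoupling and a matrix Chernoff inequality*, Statistics and Probability Letters, 82 (2012), pp. 1479–1487.

[7] P. Diaconis and S. Zabell, *Closed form summation for classical distributions: variations on a theme of de Moivre*, Statistical Science, 6 (1991), pp. 284–302.

[8] D. Heidary, *SparseStack is an optimal oblivious subspace embedding*, arXiv:2609.02978, 2026.

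[9] K. Jogdeo and S. M. Samuels, *Monotone convergence of binomial probabilities and a generalization of Ramanujan's equation*, Annals of Mathematical Statistics, 39 (1968), pp. 1191–1195.

[10] R. O'Donnell, *Analysis of Boolean Functions*, Cambridge University Press, 2014.

[11] S. Ruetz and K. Schnass, *Submatrices with non-uniformly selected random supports and insights into sparse approximation*, arXiv:2012.02082, 2020.

[12] K. Schnass, *Conditioning of incoherent sub-dictionaries sampled from a coherent dictionary*, arXiv:2606.24323, 2026.

[13] J. Tropp, *Norms of random submatrices and sparse approximation*, Comptes Rendus Mathématique, 346 (2008), pp. 1271–1274.

[14] J. Tropp, *On the conditioning of random subdictionaries*, Applied and Computational Harmonic Analysis, 25 (2008), pp. 1–24.

[15] J. Tropp, *User-friendly tail bounds for sums of random matrices*, Foundations of Computational Mathematics, 12 (2012), pp. 389–434.
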